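# The out-degree threshold for linkage in (2k+1)-connected tournaments is k² + O(k)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every (2k+1)-connected semicomplete digraph with minimum out-degree at least k²+46k is k-linked. We also construct (2k+1)-connected tournaments with minimum out-degree k²−7k+18 that are not k-linked. The best previous upper and lower bounds were 7k²+36k and (k²+11k)/26. For connectivity 2k+s with 1 ≤ s ≤ k/12, we show that the threshold has order k²/s.

## 1. Introduction

A digraph is *semicomplete* if every two vertices are joined by at least one arc. It is *k-linked* if, for all distinct vertices x₁,…,x_k,y₁,…,y_k, it has disjoint paths from x_i to y_i for i = 1,…,k. Paths are directed, "disjoint" means vertex-disjoint, and connectivity means strong vertex-connectivity. We write δ⁺ for the minimum out-degree. If uv is an arc, we write u→v and say that u *dominates* v.

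### Previous results

Pokrovskiy [3] proved that every 452k-connected tournament is k-linked. He conjectured that connectivity 2k suffices when all in- and out-degrees are large. Girão, Popielarz and Snyder [1] proved that connectivity 2k+1 and δ⁺ ≥ Ck³¹ suffice. Zhou and Yan [5] showed that 2k+1 cannot be replaced by 2k, and lowered the degree bound to 10⁷k⁴ for all semicomplete digraphs.

To our knowledge, the strongest later results are these.

* Every (2k+1)-connected semicomplete digraph with δ⁺ ≥ 7k²+36k is k-linked (Zhou and Yan [6]).
* For k ≥ 42, some (2k+1)-connected tournaments with δ⁺ ≥ (k²+11k)/26 are not k-linked [6]. This disproved the conjecture of [1] that a linear out-degree suffices.
* Every 3k-connected semicomplete digraph with δ⁺ ≥ 22k is k-linked (Zhou, Bang-Jensen and Yan [4]).

### New results

The leading constants in the two bounds of [6] differ by a factor of 182. We improve both bounds and close this gap.

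**Theorem 1.**

(a) For k ≥ 2, every (2k+1)-connected semicomplete digraph with δ⁺ ≥ k²+46k is k-linked.

(b) For k ≥ 9, there are arbitrarily large (2k+1)-connected tournaments with δ⁺ = k²−7k+18 that are not k-linked.

So the threshold is k²+O(k), both for tournaments and for semicomplete digraphs. The bound in (a) is smaller than 7k²+36k for every k ≥ 2.

We also determine how quickly the threshold falls as the connectivity grows.

**Theorem 2.** Let k and s be positive integers.

(a) If s ≤ k, every (2k+s)-connected semicomplete digraph with δ⁺ ≥ 2k²/s+51k is k-linked.

(b) If s ≤ k/12, there are arbitrarily large (2k+s)-connected tournaments with δ⁺ ≥ ⌊k²/4⌋/s that are not k-linked.

In particular, for 0 < ε ≤ 1, connectivity at least (2+ε)k and δ⁺ ≥ (2/ε+51)k suffice, and the order 1/ε is necessary. Thus the linear bound conjectured in [1] becomes true at connectivity (2+ε)k. A linear bound was previously known only from connectivity 3k onwards. In that range the constant in [4] remains better than ours.

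### Method and credit

Section 2 reduces the problem to finding paths from a set U to the y_i that leave a suitable out-neighbour of each x_i unused. This reduction adapts the argument of [4]. As in [1, 5, 6], we free vertices by rerouting along an extra path.

The new ingredient is a partial order that describes which vertices can be freed together. It has no two mutually incomparable three-element chains. This lets us free out-neighbours one after another, at an amortised cost of two vertices per path. Once x_j has its out-neighbour, the path to y_j almost stops contributing to the cost. The total is therefore about 2(k+(k−1)+⋯+1) ≈ k².

Our constructions use parallel layered paths and a staircase of arcs into the y_j, as in [6].

## 2. Reduction to schemes

Throughout Sections 2–5, let 1 ≤ s ≤ k, and let D be a (2k+s)-connected semicomplete digraph with δ⁺(D) ≥ 23k. Fix disjoint sets X = {x₁,…,x_k} and Y = {y₁,…,y_k}, and put H = D−(X∪Y). Let T be a spanning tournament of H, and let U consist of 3k vertices of smallest out-degree in T.

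A vertex of H−U is *good* if it has at least 2k out-neighbours in U. Any other vertex of H−U has at least k+1 in-neighbours in U.

An index i is *easy* if x_i has at least 18k out-neighbours in H−U that are not good. Otherwise i is *hard*. For hard i, let A_i be the set of good out-neighbours of x_i. Then

$$|A_i|\ge \delta^+(D)-23k. \tag{1}$$

A *scheme* consists of disjoint paths Q₁,…,Q_k in D−X, and distinct vertices v_i ∈ A_i for the hard indices i, such that:

* Q_i ends at y_i, and no v_j lies on any Q_i;
* the first vertex q_i of Q_i lies in U, or i is hard and v_i→q_i.

**Lemma 3.** If a scheme exists, then D has disjoint paths from x_i to y_i for i = 1,…,k.

*Proof.* Take a scheme whose paths have the fewest vertices in total, and let V(Q) be their vertex set. Only the first vertex of a path can lie in U. Put U₀ = U∖V(Q). Minimality also gives the following.

(∗) Suppose a path in H has r vertices, starts in U₀, and avoids V(Q) and all the v_j. Then its last vertex dominates no vertex of any Q_i beyond the first r+1.

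Let J = {i : q_i ∈ U}. For i ∉ J, use the path x_i v_i Q_i.

For the hard indices i ∈ J, choose distinct vertices u_i ∈ U₀ with v_i→u_i. This is possible because each v_i has at least k out-neighbours in U₀. For these i, let S_i be the set of out-neighbours of u_i in H−U. For easy i, let S_i be the set of out-neighbours of x_i in H−U that are not good. In both cases |S_i| ≥ 18k, and every vertex of S_i has an in-neighbour in U₀.

For each i ∈ J in turn, we find a path p_i q_i or p_i w_i q_i, with p_i ∈ S_i and with p_i, w_i not used before. Let F consist of the first three vertices of every Q_j, all the v_j and u_j, and all the p_j and w_j chosen so far. Then |F| ≤ 7k.

By (∗), S_i meets each Q_j only within its first two vertices. Also S_i∩U = ∅. So each index j accounts for at most four vertices of S_i∩(V(Q)∪F). Hence S = S_i∖(V(Q)∪F) has at least 14k vertices.

If a vertex of S dominates q_i, take it as p_i. Otherwise q_i dominates all of S in T. Choose p_i ∈ S with in-degree at least 7k in T[S]. Since q_i ∈ U and p_i ∉ U,

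$$|N_T^+(p_i)\setminus N_T^+(q_i)|\ge |N_T^+(q_i)\setminus N_T^+(p_i)|\ge 7k+1.$$

So some w_i ∈ V(H)∖F satisfies p_i→w_i→q_i. Apply (∗) to a path u p_i with u ∈ U₀. It shows that w_i ∉ V(Q).

Finally, join x_i to p_i directly if i is easy, and through v_i and u_i if i is hard. Continue to q_i and then along Q_i. ∎

## 3. The order of a minimal path system

A *system* ℛ is a family of disjoint paths in D−X, called *rows*. Its *first* and *last* vertices are those of its rows. It is *minimal* if no system with the same set of first vertices and the same set of last vertices uses a proper subset of V(ℛ). Every subfamily of a minimal system is minimal.

### Gaps and switching

Fix a minimal system ℛ. A row with r vertices has r+1 *gaps*: an initial gap, one between each two consecutive vertices, and a final gap. Let v↓ and v↑ be the gaps immediately before and after v.

Define a digraph Γ on the gaps; it is a form of the usual residual network. For u,v ∈ V(ℛ) with u = v or u→v, it has an arc from u↑ to v↓, denoted (u,v). We call (v,v) the *deletion arc* of v. No arc leaves an initial gap, and no arc enters a final gap.

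Let σ(u) be the successor of u on its row. Then σ is a bijection from the non-last vertices to the non-first vertices, and u↑ = σ(u)↓. To *switch* along a path or cycle of Γ, redefine σ(u) = v for each of its arcs (u,v). We use two kinds of switch.

* Switching along a cycle permutes some values of σ. It gives another bijection between the same two sets.
* Let z be a last vertex. Switch along a path from z↑ to v↑, and leave σ(v) undefined. This gives such a bijection with v replacing z as a last vertex.

In either case, iterating the new map from the first vertices gives disjoint paths in D to the last vertices. If the deletion arc of a vertex was used, that vertex is a fixed point of the new map and lies on none of these paths. Minimality therefore implies:

$$\text{no closed walk of }\Gamma\text{ contains a deletion arc.} \tag{2}$$

Write v ≻ u if Γ has a path, possibly trivial, from v↓ to u↑.

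**Lemma 4.**

1. The relation ≻ is a strict partial order on V(ℛ), and each row is increasing.
2. If a ≻ u and v ≻ b, and u = v or u→v, then a ≻ b.
3. If a₁ ≻ a₂ ≻ a₃ and b₁ ≻ b₂ ≻ b₃, then a₁ ≻ b₃ or b₁ ≻ a₃.
4. If v ≻ c ≻ u, then v→u.
5. Every antichain N lies in a set S that has exactly one vertex on each row and meets every path in D[V(ℛ)] from a first vertex to a last vertex.

*Proof.* Part 2 follows by joining two paths of Γ with the arc (u,v). It includes transitivity. Irreflexivity follows from (2), and rows increase because σ(u)↓ = u↑. This proves part 1.

For part 3, apply part 2 to a₂ and b₂, which are equal or adjacent. In part 4, an arc u→v would give c ≻ c by part 2, so v→u.

For part 5, let G consist of the final gaps and all gaps from which some u↑ with u ∈ N can be reached. No arc of Γ enters G from outside, and G contains no initial gap. Put

S = {v : v↑ ∈ G and v↓ ∉ G}.

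Because of the deletion arcs, v↓ ∈ G implies v↑ ∈ G. So S has exactly one vertex on each row. Since N is an antichain, N ⊆ S.

On a path from a first vertex to a last vertex, take the earliest v with v↑ ∈ G. Either v↓ is an initial gap, or it receives an arc from a gap outside G. In both cases v↓ ∉ G, so v ∈ S. ∎

### The starting system

**Lemma 5.** There is a minimal system ℛ of k+s rows, starting in U and with set of last vertices Y∪Z, where |Z| = s, such that each z ∈ Z dominates all but at most 4k+7s of the other vertices of ℛ.

*Proof.* Put n = k+s. Let T′ be a spanning tournament of D−X. Among the vertices of H, let Z₀ consist of s with largest out-degree in T′. Since D−X is n-connected, Menger's theorem gives n disjoint paths from U to Y∪Z₀. Take such a system ℛ₀ that is minimal, and put V₀ = V(ℛ₀). We may assume |V₀| ≥ 2n+s, since otherwise ℛ₀ already works.

Let W consist of 2n+s vertices v ∈ V₀ for which |{b : b ≺ v}| is largest. Then W meets each row in a final segment, possibly empty.

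Suppose u→v with v ∈ W, and u is followed on its row by u′ and u″. By Lemma 4(2), every element below v is below u′. So u″ has more elements below it than v has, and u″ ∈ W. Thus each row has at most two vertices outside W that dominate a vertex of W. In particular, every vertex of W has at most 4n+s in-neighbours in V₀.

Call z ∈ Z₀ *low* if it has more than 4n+2s in-neighbours in T′[V₀]. The row of a low vertex misses W. At least s vertices of W are not last and have their predecessor in W. Assign distinct such vertices b_z to the low vertices z.

Since b_z ∈ V(H)∖Z₀, its out-degree in T′ is at most that of z. Within T′[V₀], its out-degree exceeds that of z by more than s. So more than s vertices c ∉ V₀∪X satisfy z→c→b_z. Choose distinct such vertices c_z.

For each low z, delete the row arc entering b_z and add the path z c_z b_z. The rows of low vertices are not cut, so the result is again n disjoint paths starting in U. Its last vertices are Y, the vertices of Z₀ that are not low, and the former predecessors of the b_z.

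Each last vertex outside Y has at most 4n+3s = 4k+7s in-neighbours in T′ on these paths. Now pass to a minimal system, within this vertex set, with the same first and last vertices. ∎

## 4. A lemma on coloured posets

Let P be a finite poset with the property in Lemma 4(3). Suppose every element has at least one *colour*; it may have several. A *rainbow pair* is a pair a ≻ v such that a has some colour i and v has some colour j ≠ i.

For v ∈ P, put

B(v) = P∖{u : u ≺ v}.

Let h_i(v) be the largest size of a chain in B(v) whose elements all have colour i.

**Lemma 6.** If P has a three-element chain, then one of the following holds.

(a) Some element v has a colour j such that h_i(v) ≤ 2 for all i ≠ j.

(b) There is a rainbow pair a ≻ v with these three properties.

* (b1) Every chain in B(v) has at most five elements.
* (b2) For distinct colours i, l and every chain in B(v), the number of its elements of colour i plus the number of colour l is at most eight.
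* (b3) If h_i(v) = 5, there is an element u of colour i such that every chain in B(u) has at most five elements.

*Proof.* Call an element *mixed* if it is the lower element of a rainbow pair.

First suppose g₁ ≻ g₂ ≻ g₃ and g₃ is not mixed. Let j be a colour of g₃. Every element above g₃, including g₁, has j as its only colour. If u₁ ≻ u₂ ≻ u₃ is a chain in B(g₁), then g₁ ⊁ u₃, and so u₁ ≻ g₃. Thus u₁ has only colour j, and (a) holds with v = g₁.

We may now assume that the lowest element of every three-element chain is mixed. Define

$$\rho(u)=|\{b\in P:\ u\succ c\succ b\text{ for some }c\in P\}|.$$

We claim that

$$c_1\succ c_2\succ c_3\succ c_4\ \text{ and }\ c_4\in B(u)\quad\Longrightarrow\quad \rho(c_1)>\rho(u). \tag{3}$$

Indeed, let u ≻ c ≻ b, and compare this chain with c₂ ≻ c₃ ≻ c₄. Since u ⊁ c₄, we get c₂ ≻ b. So ρ(c₁) counts every element that ρ(u) counts. It also counts c₄, which ρ(u) does not.

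Choose a rainbow pair a ≻ v with ρ(v) maximum. Let u be any element with ρ(u) ≥ ρ(v). By (3), the top element of a four-element chain in B(u) is not mixed. The third element from the top of a six-element chain in B(u) would therefore be both mixed and not mixed. So chains in B(u) have at most five elements.

Taking u = v proves (b1). For (b3), let u be the top of a five-element chain of colour i in B(v). Then ρ(u) > ρ(v) by (3), and the same bound applies.

Property (b2) is trivial for chains of at most four elements. In a five-element chain in B(v), the second element from the top is not mixed. So the top two elements contribute at most two to the sum in (b2). The other three contribute at most six. ∎

## 5. The upper bounds

### The procedure

Let ℛ be a minimal system of w rows starting in U. Suppose one row ends at a vertex z ∉ Y and the others end in Y. A vertex u ∈ V(ℛ) is *available* if Γ has a path from z↑ to u↑. All vertices on the row of z are available. So is every vertex whose successor is dominated by z.

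Given a set of hard indices, we *serve* some of them. When t indices j₁,…,j_t have been served, we have available vertices

$$v_{j_1}\succ v_{j_2}\succ\dots\succ v_{j_t},\qquad v_{j_r}\in A_{j_r}.$$

We also have a path Π in Γ from z↑ to v_{j_t}↑ that uses the deletion arcs of v_{j₁},…,v_{j_{t−1}}. To append an element to the chain, extend Π by the deletion arc of v_{j_t} and then by a path to v_{j_{t+1}}↑. By (2), no gap is repeated. The digraph Γ and the order ≻ always refer to the original system ℛ.

Switch along Π and discard the resulting path that ends at v_{j_t}. If t = 0, simply discard the row of z. We call the remaining w−1 paths the *current paths*, and write Q_j for the one ending at y_j. They start in U, lie within V(ℛ), and avoid all the chosen vertices.

Let P be the set of available vertices that lie below v_{j_t} and belong to A_i for some unserved index i in the given set. For t = 0, omit the first condition. The colours of an element of P are these indices i.

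While P has a three-element chain, we perform a *step*, by a rule given below. A step serves one index using an element of P, or two indices using a rainbow pair. If v is the lowest element used, we say that the step *passes* the vertices of B(v).

When P has no three-element chain, a *closing step* passes all of P and serves nobody. If i is never served, then every available vertex of A_i is passed exactly once.

### Charging

We use two ways of counting passed vertices.

**Plain counting.** Every passed vertex is *charged*. Put w_t = w for all t.

**Refined counting** (used only when w = k+1). Consider a step that begins with t served indices. A vertex passed in this step is *exempt* if, after the step, it lies on Q_j for some j ∈ {j₁,…,j_{t−1}}. Otherwise it is *charged*. Put w_t = k+2−t.

Under either way of counting, the following holds.

(†) In a step that begins with t served indices, every antichain of vertices charged in that step has at most w_t elements.

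To see this, take the set S from Lemma 4(5), which has w elements. This settles plain counting and the case t = 0. In refined counting with t ≥ 1, the t−1 disjoint paths Q_{j₁},…,Q_{j_{t−1}} each meet S and avoid the antichain. So the antichain has at most k+1−(t−1) = w_t elements.

We will also need the following property of exempt vertices.

**Lemma 7.** If u is declared exempt because it lies on Q_j, then v_j→u, and u remains on Q_j for the rest of the procedure.

*Proof.* We have v_j ≻ v_{j_t} ≻ u, so v_j→u by Lemma 4(4).

Nothing changes after the closing step. For any other step, let v be the lowest element it uses, and let K be the set of vertices of ℛ that are neither equal to v nor below v. Then u ∈ K.

Consider the successor map σ just after the step, and let b ∈ K be a vertex where it is defined. If σ(b) is the original successor of b, then σ(b) ≻ b. Otherwise σ(b)↓ lies on Π, so σ(b) ≻ v. In both cases σ(b) ∈ K. Hence the part of Q_j from u to y_j lies in K.

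Later extensions of Π visit only v↑ and gaps reachable from v↓. So they do not alter σ on K. ∎

### The rule and its cost

Let c_i be the number of vertices of A_i charged so far. We keep a budget β, initially 0. A step that begins with t served indices adds 2w_t to β for each index it serves. Put e_i = c_i−β.

At each step other than the closing step, apply Lemma 6 to P and act as follows.

1. If (a) holds, serve j using v.
2. Otherwise (b) holds. If some unserved i has e_i ≥ 3w₀ and h_i(v) = 5, serve i using the element u from (b3).
3. If there is no such i, serve two indices using the rainbow pair a ≻ v.

**Lemma 8.** Suppose the procedure serves m indices in all. At the end, every unserved index i in the given set satisfies

$$c_i\le \beta+4w_0+2w_m.$$

*Proof.* By Mirsky's theorem [2], a poset whose chains have at most h elements is a union of h antichains. So by (†), a step charges at most hw_t vertices of any set whose chains have at most h elements.

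We show that, until the closing step,

$$e_i\le 4w_0\ \text{ for all unserved } i,\qquad e_i+e_l\le 0\ \text{ for all distinct unserved } i,l. \tag{4}$$

This holds initially. We check the three cases of the rule.

*Case 1.* Each remaining c_i grows by at most 2w_t. So no e_i grows.

*Case 2.* By (4), each remaining index l had e_l ≤ −3w₀ before the step. By (b3), e_l grows by at most 5w_t−2w_t ≤ 3w₀. So all remaining e_l are at most 0 afterwards.

*Case 3.* The budget grows by 4w_t. Fix distinct remaining indices i and l. In B(v)∩(A_i∪A_l), replace each element of A_i∩A_l by a two-element chain. By (b2), the resulting poset is a union of eight antichains. So c_i+c_l grows by at most 8w_t, and e_i+e_l does not grow.

A single e_i can grow only if h_i(v) = 5, and then by at most w_t. In that event e_i was less than 3w₀, because case 2 did not apply. This proves (4).

The closing step charges at most 2w_m further vertices, which gives the lemma. ∎

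### Proof of Theorem 1(a)

Take s = 1. By (1), |A_i| ≥ k²+23k for each hard i. Run the procedure on the system from Lemma 5, with all hard indices and refined counting. At most 4k+7 vertices of V(ℛ)∖Y are unavailable.

If every hard index is served, we have a scheme. Otherwise m ≤ k−1. Since 4w_t = (2w_t+1)+(2w_{t+1}+1),

$$\beta+2w_m\le\sum_{t=0}^{m}(2w_t+1)\le\sum_{t=0}^{k-1}(2k+5-2t)=k^2+6k.$$

By Lemma 8, every unserved hard index i has c_i ≤ k²+10k+8.

For each served j such that v_j dominates a vertex of Q_j, shorten Q_j so that it starts at the last such vertex. By Lemma 7, at most m exempt vertices remain on the paths. So, for each unserved hard i, the number of vertices of A_i on the paths is at most

$$(4k+7)+(k^2+10k+8)+(k-1)=k^2+15k+14.$$

Thus at least 8k−14 ≥ k vertices of A_i lie off the paths. Choose the missing vertices v_i greedily among them, distinct from each other and from those already chosen. This gives a scheme, and Lemma 3 completes the proof. ∎

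### Proof of Theorem 2(a)

By (1), |A_i| ≥ 2k²/s+28k for each hard i. Take the system from Lemma 5. Split the rows ending in Y into s groups of at most ⌈k/s⌉ rows each.

Assign the vertices of Z to the groups by a uniformly random bijection. Count the vertices on these rows that are not dominated by the vertex assigned to their group. The expected count is at most 4k+7s ≤ 11k. Fix a bijection for which the count is at most 11k.

Add to each group the row ending at its assigned vertex. We obtain s disjoint minimal systems. Each has at most k/s+2 rows, and together they have at most 2k rows. In total, at most 11k of their vertices outside Y are unavailable.

Run the procedure with plain counting on each system in turn, using the hard indices that are still unserved. Suppose a hard index i is never served. By Lemma 8, a system with w rows that serves m indices contains at most (2m+6)w available vertices of A_i. Summing over the systems,

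$$|A_i\cap V(\mathcal R)|\le 2k\left(\frac ks+2\right)+12k+11k=\frac{2k^2}{s}+27k.$$

So at least k vertices of A_i lie outside V(ℛ). Choose the missing vertices v_i greedily among them. Together with the final current paths of the s systems, they give a scheme. Lemma 3 completes the proof. ∎

## 6. The lower bounds

### A common construction

Let k ≥ 2 and n = k+s, and let ν be sufficiently large in terms of k and s. Let C and C′ be copies of the tournament on ℤ_{2ν+1} in which i dominates i+1,…,i+ν. This tournament is ν-connected: after fewer than ν deletions, each surviving vertex dominates the next one in cyclic order.

Arrange the following from bottom to top:

* the set C;
* a linearly ordered *middle set* M;
* vertices t₁,…,t_n;
* the set C′.

Choose n disjoint increasing sequences that cover M, again called *rows*. Row r consists of a vertex of C, some vertices of M (possibly none), the vertex t_r, and a vertex of C′.

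Direct the arc between consecutive vertices of a row upwards. Direct all other arcs downwards, except those inside C or inside C′. Call this tournament H, and fix any vertex t_{n+1} ∈ C′.

For i = 1,…,k, choose a set O_i ⊆ C∪M with |O_i| ≥ 2k+s and |O_i∩C| ≤ ν. Extend H to a tournament D by adding x₁,…,x_k,y₁,…,y_k as follows.

* The out-neighbours of x_i in H are exactly the vertices of O_i.
* The in-neighbours of y_j in H are exactly t₁,…,t_{j+s+1}.
* We have x_i→y_j for i ≠ j, and y_i→x_i.
* For i < j, we have x_i→x_j and y_j→y_i.

Every vertex other than the x_i has out-degree at least ν, and

$$d^+(x_i)=|O_i|+(k-1)+(k-i). \tag{5}$$

**Lemma 9.** The tournament D is (2k+s)-connected.

*Proof.* Delete a set of fewer than 2k+s vertices. What remains of C is strongly connected, as is what remains of C′. Every vertex of C′ dominates all of C.

The tournament D has 2k+s disjoint paths from C to C′. They are the n rows, and k paths of the form c x_i y_{i+1} c′ with c ∈ C, c′ ∈ C′ and indices modulo k. One of these paths survives. So the surviving vertices of C∪C′ lie in one strong component.

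Every other vertex of H dominates all but at most one vertex of C, and is dominated by all but at most one vertex of C′. So it lies in this component if it survives. The same holds for x_i, which is dominated by C′ and has a surviving out-neighbour in O_i.

Finally, y_j dominates C. It has (k−1)+(j+s+1)+(k−j) = 2k+s in-neighbours among the x_i, the vertices of H, and y_{j+1},…,y_k. By downward induction on j, every surviving y_j lies in the component. ∎

In both proofs below we suppose, for a contradiction, that P₁,…,P_k are disjoint paths with P_i running from x_i to y_i. The interior of P_i is nonempty and lies in H. Its second vertex lies in O_i, and its penultimate vertex is one of t₁,…,t_{i+s+1}.

### Proof of Theorem 2(b)

Put a = ⌈k/2⌉, b = ⌊k/2⌋ and L = ⌈b/s⌉−1. Rows 1,…,b+s+1 have no middle vertices. The middle set consists of L consecutive layers, each with one vertex on each of the other a−1 rows.

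Let O_i = M for i ≤ b. For i > b, let O_i be a set of ν vertices of C. Since k ≥ 12s, we have L ≥ 5 and |M| ≥ 5(k/2−1) ≥ 2k+s. So Lemma 9 applies. By (5),

$$\delta^+(D)\ge (a-1)L+k-1=(a-1)\lceil b/s\rceil+b\ge \frac{ab}{s}=\frac{\lfloor k^2/4\rfloor}{s}.$$

Each of P₁,…,P_b contains one of t₁,…,t_{b+s+1}. So at least a−s−1 of the other paths avoid all these vertices. Such a path climbs from C to above M, and every upward arc that skips a layer ends in one of the avoided vertices. The path therefore meets every layer.

This leaves at most s vertices in each layer for P₁,…,P_b. But their b second vertices all lie in M, and sL < b. This is a contradiction. ∎

### Proof of Theorem 1(b)

Take s = 1. From top to bottom, let M consist of the blocks

$$G_2,E_2,F_2,\ \ G_3,E_3,F_3,\ \ \dots,\ \ G_{k-4},E_{k-4},F_{k-4},\ \ G_{k-3},G_{k-2},G_{k-1},G_k.$$

Each G_j has ν vertices, all on row k+1. Each of E_j and F_j has one vertex on each of the rows j+4,…,k. In particular, rows 1,…,5 have no middle vertices.

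Put O_j = G_j for j ≥ 2, and let O₁ be the union of all the E_j and F_j. For k ≥ 9,

$$|O_1|=2\sum_{j=2}^{k-4}(k-j-3)=(k-4)(k-5)\ge 2k+1.$$

So D is (2k+1)-connected by Lemma 9. By (5), δ⁺(D) = d⁺(x₁) = k²−7k+18.

For j ≥ 2, let g_j ∈ G_j be the second vertex of P_j. A *j-crossing* is an arc of H from below g_j to above g_j. There is exactly one on each of the rows 1,…,k, and there are no others. The paths enter g_j only from x_j. So whenever some P_i moves from below g_j to above it, it uses a j-crossing.

Each of P₁ and P₂ contains one of t₁,…,t₄. For i ≥ 3, the vertex g_i is below g₂, so P_i uses a 2-crossing. The head of that crossing is one of t₁,…,t_k. Hence each P_i contains exactly one of t₁,…,t_k, say t_{π(i)}, and π is a permutation of {1,…,k}. Moreover,

$$\pi(i)\le i+2. \tag{6}$$

For i ≤ k−2 this follows from the penultimate vertex of P_i, and for larger i it is trivial.

**Claim.** For 2 ≤ j ≤ k−3 and i ≥ 3, the path P_i uses exactly one j-crossing, and this crossing lies on row π(i).

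We use induction on j. The case j = 2 was just shown. Assume the claim for some j ≤ k−4.

A row r ≤ j+3 has no middle vertex below G_j, so its j-crossing is also its (j+1)-crossing. By (6), the paths P_i with 3 ≤ i ≤ j+1 therefore use (j+1)-crossings. So do the paths with i > j+1, because g_i is below g_{j+1}.

The (j+1)-crossings on rows π(1) and π(2) end at t_{π(1)} and t_{π(2)}, which lie on P₁ and P₂. So P₃,…,P_k use the other k−2 crossings, exactly one each. This proves the claim for j+1 for the paths with π(i) ≤ j+3.

Now consider the paths with π(i) ≥ j+4. The heads of their (j+1)-crossings are exactly the vertices of F_j. The tails of their j-crossings are exactly the vertices of E_j.

Take one such path, with vertices f ∈ F_j and e ∈ E_j. Since f is below g_j, the path visits f before e. Between f and e it stays strictly between g_{j+1} and g_j, since it uses only one crossing of each kind. All other vertices of E_j∪F_j lie on other paths. So there are two possibilities.

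* The path uses the arc fe. Then f and e are on the same row.
* The part strictly between f and e is nonempty and lies in G_j∪G_{j+1}. There is no arc from f to G_j, and none from G_{j+1} to e. So the path uses the unique arc from G_{j+1} to G_j.

At most one path is of the second kind. Thus all but at most one of these paths use the same row for both crossings. Each kind of crossing matches these paths bijectively with the rows j+4,…,k, so the remaining path also keeps its row. This proves the claim.

By the claim, P₃,…,P_k cover every E_j and every F_j. So they cover O₁. But the second vertex of P₁ lies in O₁, a contradiction. ∎
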